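\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oa}{\overline a}

\title{Mediated Trust: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Vong's theorem that a mediator can implement every interior feasible and individually rational payoff vector for a patient seller and his short-lived buyers. The original proof solves jointly for the seller's efforts and continuation payoffs. I instead fix the continuation payoffs as a quadratic function of a hidden state, prescribe any best replies to them, and dispose of the remaining surplus through a small risk of termination. The proof needs no recursion, genericity, or perturbation argument. It also shows that the theorem holds without convex costs or concave returns to effort.
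\end{abstract}

\section{Introduction}\label{sec:intro}

The idea that repeat business keeps a seller honest goes back at least to \citet{KL}. When buyers are short-lived and effort is observed with noise, this discipline is costly, and \citet{FL} show that patience does not remove the cost. \citet{Vong} shows that a mediator does. If the mediator can talk to the seller in private, every interior feasible and individually rational payoff vector is an equilibrium payoff vector once the seller is patient enough.

Vong's mediator moves the seller along a ladder of states that buyers do not see. The moves are designed so that outputs teach buyers nothing about the current state. This part of his argument is brief. Most of the work concerns the seller. Under obedience, Vong lets trade end only from the bottom of the ladder, so promise keeping at every other state is an equation that ties efforts to continuation payoffs. He solves these equations by a recursion in a limiting problem, makes incentives strict by a generic choice of parameter, and perturbs the solution back to the discounted game.

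I show that these equations need not be solved. I let trade end from every state, with a small probability that depends on the state. Promise keeping then becomes an inequality, because termination can absorb any surplus. A quadratic function of the state satisfies the inequality. The reason is that the seller can always play the target mixture of efforts, under which an interior state has no drift, and a driftless step costs little when the quadratic has little curvature. The efforts are whichever ones are best replies to the quadratic. Apart from the two end states, I never need to know what they are.

The proof establishes the whole of Theorem~1 in \citet{Vong}, with the same solution concept and with finite message sets. It relies on no result of that paper and drops two of its assumptions.

\paragraph{Related literature.}
The theorem is Vong's, and to my knowledge his is the only earlier proof. I take from it the transition rule, the distribution over states that keeps buyers' beliefs constant, and the idea of taking the termination probability out of a redraw of the state. The final payoff accounting and convexification also follow his. I reprove each of these ingredients. The constancy of beliefs is a relative of the theorem of \citet{Burke} that the length of a stationary Markovian queue is independent of past departures, which \citet{Reich} derives from reversibility.

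What is new is the treatment of the seller, which draws on two older ideas. Specifying continuation payoffs first and then checking that they can be delivered is the method of \citet{APS}, and \citet{FLM} exploit the fact that a smooth boundary makes small movements in these payoffs nearly free. Choosing actions myopically against a quadratic function of a queue, and bounding the result by comparison with a fixed randomized action, is the drift-plus-penalty method of queueing control \citep{TE,Neely10}. \citet{Neely13} applies that method to repeated games, using queues to enforce time-average constraints. Here the quadratic is the seller's actual continuation payoff.

\section{Trade under mediation}\label{sec:model}

In this section, I restate the model of \citet{Vong}. A seller with discount factor $\delta\in(0,1)$ meets a new buyer in each period $t=0,1,\dots$. The buyer picks $b\in\{0,1,\dots,\overline b\}$, where $\overline b\ge1$. Action $0$ is rejection and pays both players zero. Any $b>0$ is a trade. Having seen it, the seller picks a hidden effort $a\in A:=\{0,1,\dots,\oa\}$, where $\oa\ge1$. Output is then good with probability $p_{ab}\in(0,1)$ and bad otherwise. Buyers' actions and outputs are public.

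In trade $b$, the seller earns $u_{ab}>0$, a benefit less an effort cost. The buyer earns $\overline v_b$ from a good output and $\underline v_b<\overline v_b$ from a bad one, so she expects $v_{ab}:=p_{ab}\overline v_b+(1-p_{ab})\underline v_b$. More effort strictly raises $p_{ab}$ and strictly lowers $u_{ab}$, and $v_{0b}<0<v_{\oa b}$.\footnote{Vong further assumes that the cost is convex and $p_{ab}$ concave in $a$, and he allows public randomization. I use none of these, and the proof is unaffected if they are present.} With realized payoffs $(u_t,v_t)$, the payoff vector of the seller and the average buyer is
\[
(U,V):=(1-\delta)\,\E\sum_{t=0}^\infty\delta^t(u_t,v_t).
\]
The feasible and individually rational set is
\[
\mathcal F:=\operatorname{co}\Bigl(\{(0,0)\}\cup\bigcup_{b>0}\mathcal F_b\Bigr),
\qquad
\mathcal F_b:=\operatorname{co}\{(u_{ab},v_{ab}):a\in A\}\cap\R^2_+.
\]

A mediator commits to a \emph{communication device} $D$. At the start of each period, the device draws one private message for the seller and one for the buyer from fixed finite sets. The draw may depend on past messages, buyers' actions, and outputs, but not on efforts. A buyer knows the public history and her own message. The seller knows the public history and all his own messages and efforts. The solution concept adapts that of \citet{GM}.

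\begin{definition}
A device $D$ and a strategy profile $\sigma$ form a \emph{strong sequential communication equilibrium} (SSCE) if there are beliefs $\mu$ such that
\begin{enumerate}\itemsep0em
\item given $\mu$, each player's strategy is optimal at each of that player's information sets; and
\item $(\sigma,\mu)$ is a pointwise limit of completely mixed profiles and the beliefs that Bayes' rule derives from them, with $D$ held fixed.
\end{enumerate}
\end{definition}

Write $\mathcal S_\delta$ for the set of SSCE payoff vectors.

\section{Efficiency through quadratic promises}\label{sec:main}

\begin{theorem}[\citealp{Vong}]\label{thm:main}
If $(U,V)$ is interior to $\mathcal F$, then there is $\delta_0<1$ such that $(U,V)\in\mathcal S_\delta$ for all $\delta\in(\delta_0,1)$. Moreover, $\mathcal S_\delta\to\mathcal F$ in Hausdorff distance as $\delta\to1$.
\end{theorem}

The complete proof is in Appendix~\ref{sec:proof}. Here I explain the idea and compare it with the original.

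By convexity, it is enough to approximate one target at a time. A target consists of a trade, a good-output probability $\pi$ at which buyers accept that trade, and the cheapest mixture of efforts that produces $\pi$. Let $U^*$ be the seller's payoff from this mixture. I aim to give him $U^*-\ve$.

Think of the hidden state $n\in\{0,\dots,N\}$ as the seller's debt, counted in good outputs. Away from the ends, each good output repays one unit, and the mediator secretly adds one unit with probability $\pi$ in each period. Suppose that the seller exerts no effort at debt $0$ and maximal effort at debt $N$. Then, \emph{whatever he does in between}, some distribution $\rho$ of the debt reproduces itself after either output, and under $\rho$ the output is good with probability exactly $\pi$. Buyers are therefore willing to trade, and the remaining efforts can be chosen to suit the seller.

Let a debt of $n$ cost the seller $\ve n(n-1)$ in units of current payoff, and prescribe an effort that maximizes his current payoff less the expected rise in this cost. The first unit of debt is free, so he exerts no effort at $0$. The last unit is expensive when $N$ is large, so he exerts maximal effort at $N$. In between, the target mixture would move the debt up and down with the same probability $\pi(1-\pi)$, which raises the expected cost by $2\ve\pi(1-\pi)\le\ve/2$. His best effort thus nets at least $U^*-\ve/2$, which is more than he is due.

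The mediator removes the excess through occasional reviews. A review either ends trade or replaces the debt with a fresh draw from $\rho$. The chance that it ends trade depends on the current debt but not on the current output, so it does not distort effort. A seller who survives has a fresh debt, so survival does not distort beliefs.

This replaces three steps of the original proof. First, Vong builds efforts and payoff gaps by a joint recursion and shows that it stops. Here the gaps are $0,2\ve,4\ve,\dots$, and obedience holds by the definition of the efforts. Second, he recovers discounted continuation payoffs by perturbing a linear system around a double limit. Here they are given exactly by a formula. Third, he needs strict incentives to survive that perturbation, and obtains them from an envelope and genericity argument. Here ties are harmless.

\section{Concluding remarks}

The proof shows that the shape of the effort technology plays no role in Theorem~\ref{thm:main}: monotonicity is enough. It also separates the two sides of the problem, since the transition rule takes care of the buyers and the quadratic takes care of the seller. Vong's equilibria have further features that I do not seek and the theorem does not assert, namely strict incentives and termination from a single state. Like his construction, mine uses binary outputs to keep beliefs constant, and it leaves open his question about more general settings.

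\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\mathcal S$ be the set of vectors that lie in $\mathcal S_\delta$ for all $\delta$ close enough to $1$. For a trade $b$ and $\pi\in[p_{0b},p_{\oa b}]$, define
\begin{align*}
U_b(\pi)&:=\max\Bigl\{\sum_a\alpha_au_{ab}:\ \alpha\in\Delta(A),\ \sum_a\alpha_ap_{ab}=\pi\Bigr\},\\
V_b(\pi)&:=\pi\overline v_b+(1-\pi)\underline v_b.
\end{align*}
I first deduce the theorem from the following lemma and then prove the lemma.

\begin{lemma}\label{lem:main}
Suppose that $\pi<p_{\oa b}$, $V_b(\pi)\ge0$, and $0<\ve<U_b(\pi)$. Then $(U_b(\pi)-\ve,\ \theta V_b(\pi))\in\mathcal S$ for some $\theta\in[1-\ve/U_b(\pi),\,1]$.
\end{lemma}

Each $\mathcal S_\delta$ contains the origin, since buyers may always reject and the seller always choose effort $0$. It is convex, since the mediator can draw one of two SSCEs at the outset and attach its name to every message. Hence $\mathcal S$ is convex and contains the origin. By Lemma~\ref{lem:main}, its closure $\overline{\mathcal S}$ contains $(U_b(\pi),V_b(\pi))$ whenever $V_b(\pi)\ge0$ and $\pi<p_{\oa b}$. Letting $\pi\uparrow p_{\oa b}$ forces $\alpha_{\oa}\to1$, so $\overline{\mathcal S}$ also contains the endpoint $(u_{\oa b},v_{\oa b})$.

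Any $(U,V)\in\mathcal F_b$ has $V=V_b(\pi)\in[0,v_{\oa b}]$ and $u_{\oa b}\le U\le U_b(\pi)$ for some $\pi$. It therefore lies on the horizontal segment from $(V/v_{\oa b})(u_{\oa b},v_{\oa b})$ to $(U_b(\pi),V_b(\pi))$, both of which are in $\overline{\mathcal S}$. Thus $\mathcal F\subseteq\overline{\mathcal S}$. A convex subset of $\R^2$ has the same interior as its closure, so $\operatorname{int}\mathcal F\subseteq\mathcal S$. This is the first claim.

For the second, note that $\mathcal S_\delta\subseteq\mathcal F$: in an SSCE, a period's expected payoffs conditional on trade $b$ lie in $\mathcal F_b$, because the buyer could have rejected. Conversely, for each $r>0$, finitely many balls of radius $r$ centered in $\mathcal S$ cover the compact set $\mathcal F$, and all their centers lie in $\mathcal S_\delta$ for $\delta$ near $1$. The theorem follows.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
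Drop the subscript $b$, and write $U^*:=U_b(\pi)$, $V^*:=V_b(\pi)$, and $U:=U^*-\ve>0$. Since $v_0<0\le V^*$, we have $p_0<\pi<p_{\oa}$.

\paragraph{States and efforts.}
The trade states are $n=0,\dots,N$, with $N\ge2$ chosen below. The \emph{local rule} turns $n$ into a new state $n'$. After a good output, $n'=n-1$ with probability $x_n$. After a bad output, $n'=n+1$ with probability $y_n$. Otherwise $n'=n$. Here
\[
(x_n,y_n):=
\begin{cases}
\bigl(0,\ (\pi-p_0)/(1-p_0)\bigr),&n=0,\\
(1-\pi,\ \pi),&0<n<N,\\
\bigl((p_{\oa}-\pi)/p_{\oa},\ 0\bigr),&n=N.
\end{cases}
\]
Put $\phi_n:=\ve n(n-1)$, and let $a_n$ be any maximizer over $a\in A$ of
\begin{align*}
Q_n(a)&:=u_a+\phi_n-\E[\phi_{n'}\mid n,a]\\
&\phantom{:}=u_a+2\ve\bigl[p_ax_n(n-1)-(1-p_a)y_nn\bigr].
\end{align*}
Since $Q_0(a)=u_a$, we have $a_0=0$. Since $Q_N(a)=u_a+2\ve p_ax_N(N-1)$, where $x_N>0$ does not vary with $N$, I can fix $N$ so large that $a_N=\oa$.

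Let $\alpha$ attain $U^*$. At $n=0$ and $n=N$, we have $Q_n(a)\ge u_a$ for every $a$, so $\sum_a\alpha_aQ_n(a)\ge U^*$. At every other state, $\sum_a\alpha_aQ_n(a)=U^*-2\ve\pi(1-\pi)$. A maximum is at least an average, so
\begin{equation}\label{eq:slack}
Q_n(a_n)\ge U^*-\ve/2>U\qquad\text{for all }n.
\end{equation}

\paragraph{The invariant distribution.}
Write $P_n:=p_{a_n}$. Because $a_0=0$ and $a_N=\oa$, each of the three cases of the local rule satisfies
\begin{equation}\label{eq:pi}
P_n(1-x_n)+(1-P_n)y_n=\pi.
\end{equation}
Define a probability distribution $\rho$ on the trade states by
\begin{equation}\label{eq:balance}
\rho_{n+1}P_{n+1}x_{n+1}=\rho_n(1-P_n)y_n,\qquad n=0,\dots,N-1,
\end{equation}
which is possible because all the coefficients are positive. Suppose that the state is drawn from $\rho$ and the seller exerts the corresponding effort. Then \eqref{eq:balance} and \eqref{eq:pi} give, for every trade state $m$,
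\begin{equation}\label{eq:indep}
\begin{aligned}
\Pr(\text{good},\,n'=m)&=\rho_mP_m(1-x_m)+\rho_{m+1}P_{m+1}x_{m+1}\\
&=\rho_m\bigl[P_m(1-x_m)+(1-P_m)y_m\bigr]=\pi\rho_m,\\[3pt]
\Pr(\text{bad},\,n'=m)&=\rho_m(1-P_m)(1-y_m)+\rho_{m-1}(1-P_{m-1})y_{m-1}\\
&=\rho_m\bigl[(1-P_m)(1-y_m)+P_mx_m\bigr]=(1-\pi)\rho_m.
\end{aligned}
\end{equation}
Terms indexed by $N+1$ or $-1$ are zero, in agreement with $y_N=x_0=0$. Summing the first identity over $m$ gives $\sum_n\rho_nP_n=\pi$. Nothing so far depends on $\delta$.

\paragraph{The device.}
Put $\xi:=\sqrt{1-\delta}$, $\beta:=\delta(1-\xi)$, $\overline\phi:=\sum_n\rho_n\phi_n$, and
\begin{equation}\label{eq:f}
f_n:=\frac{1-\delta}{\delta\xi U}\Bigl[Q_n(a_n)-U+\frac{1-\beta}{\beta}(\phi_n-\overline\phi)\Bigr].
\end{equation}
As $\delta\to1$, the factor in front tends to $0$ and $\beta\to1$, so the bracket has a positive limit by \eqref{eq:slack}. Hence all the $f_n$ lie in $(0,1)$ for every $\delta$ close enough to $1$. Fix any such $\delta$.

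Add a no-trade state $\dagger$, and draw the initial state from $\rho$. The seller's message is the state. The buyer's message is $b$ in a trade state and $0$ in state $\dagger$. If the buyer chooses $b$ in trade state $n$, the device applies the local rule with probability $1-\xi$. With probability $\xi$, independently of the output, it holds a \emph{review} instead: the next state is $\dagger$ with probability $f_n$ and a fresh draw from $\rho$ otherwise. After any other buyer action, and after state $\dagger$, the next state is $\dagger$. This is a communication device, since the message sets are finite and each draw depends only on the previous messages and public outcome.

Each buyer plays her message. The seller chooses $a_n$ if trade $b$ occurs in trade state $n$, and effort $0$ in all other cases. To obtain beliefs, let each player tremble to a uniformly drawn action with probability $\tau\downarrow0$. At every information set that the device makes possible, the Bayesian beliefs are bounded rational functions of $\tau$ and so converge. Their limits are consistent by construction.

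\paragraph{Seller incentives.}
Given the buyers' strategies, the seller faces a discounted Markov decision problem whose state he observes. Define $W_\dagger:=0$ and
\[
W_n:=U-\frac{1-\delta}{\beta}(\phi_n-\overline\phi),
\qquad\text{so that}\qquad\sum_n\rho_nW_n=U.
\]
With continuation payoffs $W$, effort $a$ in trade $b$ at state $n$ yields
\begin{align*}
&(1-\delta)u_a+\beta\,\E[W_{n'}\mid n,a]+\delta\xi(1-f_n)U\\
&\qquad=\delta U+(1-\delta)\bigl[Q_n(a)-(\phi_n-\overline\phi)\bigr]-\delta\xi f_nU\\
&\qquad=W_n-(1-\delta)\bigl[Q_n(a_n)-Q_n(a)\bigr],
\end{align*}
where the first equality uses $\beta+\delta\xi=\delta$ and the second uses \eqref{eq:f}. This is at most $W_n$, with equality at $a=a_n$. Thus $W$ solves the Bellman equation, so it is the seller's value function and $a_n$ is optimal whatever his past. After any trade that was not recommended, the next state is $\dagger$ regardless of output, so effort $0$ is optimal.

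\paragraph{Buyer incentives.}
A buyer with message $0$ knows that every trade would meet effort $0$, so she rejects. A buyer can receive message $b$ only if all earlier buyers chose $b$. Her information set then has positive probability under the prescribed strategies, so Bayes' rule determines her belief about the state. I claim that this belief is $\rho$. The claim holds in period $0$. If it holds for the current buyer, then by \eqref{eq:indep} the probability of output $q$ followed by trade state $m$ is
\[
\rho_m\Bigl[(1-\xi)\Pr(q)+\xi\sum_n\rho_n\Pr(q\mid n)(1-f_n)\Bigr].
\]
The bracket does not depend on $m$, so the claim holds for the next buyer. Trade $b$ therefore produces a good output with probability $\pi$ and pays $V^*\ge0$. Rejection pays zero and every other trade pays less. Hence the device and strategies form an SSCE.

\paragraph{Payoffs.}
The seller earns $\sum_n\rho_nW_n=U$. Let $\theta:=(1-\delta)\sum_t\delta^t\Pr(\text{trade in period }t)\le1$ and $\widehat u:=\sum_n\rho_nu_{a_n}$. Conditional on trade in any period, the state has distribution $\rho$, so the payoff vector is $\theta(\widehat u,V^*)$. Since $\sum_n\rho_np_{a_n}=\pi$, the definition of $U^*$ gives $\widehat u\le U^*$. Therefore
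\[
\theta=U/\widehat u\ge1-\ve/U^*.
\]
This value of $\theta$ does not depend on $\delta$, so $(U,\theta V^*)\in\mathcal S$.
\end{proof}

\end{document}
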